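\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.2cm, right=2.2cm, top=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\T{\mathbb{T}^2}
\def\R{\mathbb{R}}
\def\div{\mathrm{div}\,}
\def\divx{\mathrm{div}_x\,}
\def\LL{\mathcal{L}}
\def\II{\mathcal{I}}
\def\WW{\mathcal{W}}
\def\NN{\mathcal{N}}
\def\DD{\mathcal{D}}
\def\Q{\mathbb{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[The non-Boussinesq primitive equations]{Global well-posedness of the three-dimensional primitive equations without the Boussinesq approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional primitive equations for an incompressible fluid whose variable density is kept in the inertial terms. Gravity and rotation are included, and mass and momentum are mixed by the same eddy diffusivity. We prove that the strong solutions are global in time and unique, for initial data of any size and for any density ratio, and that they converge exponentially to a homogeneous state. We also show that every initial datum with finite energy, and with density bounded above and away from zero, generates a solution which is strong for all positive times. The main tool is a H\"older estimate for scalars transported by a hydrostatic flow, which needs no bound on derivatives of the velocity.
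\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the primitive equations with variable density
\begin{equation}
\label{PE}
\begin{cases}
\partial_t \rho+\div(\rho u)=\Delta \rho\\
\partial_t(\rho v)+\div(\rho v\otimes u)+f\rho v^\perp+\nabla_x P=\Delta(\rho v)\\
\partial_z P=-g\rho\\
\divx v+\partial_z w=0.
\end{cases}
\end{equation}
They are posed in $\Omega\times(0,\infty)$, where $\Omega=\T\times(0,1)$ and $\T$ is a flat torus. We write $x\in\T$ for the horizontal variable and $z\in(0,1)$ for the vertical one. The unknowns are the density $\rho$, the pressure $P$ and the velocity $u=(v,w)$, with horizontal part $v\in\R^2$ and vertical part $w\in\R$. The constants $f\in\R$ and $g\geq0$ are the Coriolis parameter and the gravity, and $v^\perp=(-v_2,v_1)$. The operators $\nabla$, $\div$ and $\Delta$ are three-dimensional, while the subscript $x$ marks the horizontal ones. A layer of any depth, with $\Delta$ replaced by $\kappa_1\Delta_x+\kappa_2\partial_z^2$ for some $\kappa_1,\kappa_2>0$, reduces to \eqref{PE} by rescaling. In non-conservative form, \eqref{PE}$_2$ reads
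\begin{equation}
\label{PE-nc}
\rho\,\partial_t v+\big((\rho u-\nabla\rho)\cdot\nabla\big)v-\div(\rho\nabla v)+f\rho v^\perp+\nabla_xP=0.
\end{equation}
The walls are impermeable and stress-free,
\begin{equation}
\label{BC}
w=0,\quad \partial_z v=0,\quad \partial_z\rho=0\quad\text{at } z=0,1,
\end{equation}
and the initial conditions are
\begin{equation}
\label{IC}
\rho(\cdot,0)=\rho_0,\quad v(\cdot,0)=v_0\quad\text{in }\Omega.
\end{equation}
The kinetic energy obeys the balance
\begin{equation}
\label{EE}
\ddt\int_\Omega\frac12\rho|v|^2+\int_\Omega\rho|\nabla v|^2=g\int_\Omega R\,\divx v,\qquad R=\int_z^1\rho\,\d z'.
\end{equation}

The primitive equations describe shallow flows, such as those of the ocean, in which the vertical momentum equation is replaced by the hydrostatic balance \eqref{PE}$_3$. They are usually combined with the Boussinesq approximation, which treats the density as a constant everywhere except in the buoyancy force. System \eqref{PE} does not make this second approximation. It is the hydrostatic form of a Kazhikhov--Smagulov type model \cite{KS}, in which $u$ is the volume averaged velocity and $\rho u-\nabla\rho$ is the mass flux. The dynamic viscosity is the product of the density and the mass diffusivity, so that the Schmidt number is one. Models in which these two coefficients are tied together were introduced by Bresch, Essoufi and Sy \cite{BES} for the propagation of pollutants. See also \cite{BGZ,Liao}.

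Under the Boussinesq approximation, the theory is well developed. Global weak solutions were constructed by Lions, Temam and Wang \cite{LTW}, and local strong solutions in \cite{GMR}. Cao and Titi \cite{CT} proved that the strong solutions are global in three dimensions for arbitrarily large data. Other proofs and extensions can be found in \cite{Kob,KZ,HK,CLT}. Much less is known when the density enters the inertia. For a purely transported density, Jiu, Ma and Wang obtained in two dimensions local strong solutions \cite{JMW1} and global ones for small velocities \cite{JMW2}. Inviscid stratified flows with isopycnal diffusivity were studied locally in time in \cite{BD}. For the compressible primitive equations, local well-posedness holds in three dimensions \cite{LT}, and global well-posedness for large data holds in two \cite{CPE}. To our knowledge, it has remained open whether the three-dimensional large data result of \cite{CT} survives the removal of the Boussinesq approximation.

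We answer this question positively for system \eqref{PE}. The strong solutions are global and unique, with no restriction on the size of the data or on the ratio $\sup\rho_0/\inf\rho_0$ (see Theorem \ref{mr1}). For positive times our estimates depend only on the energy and on the bounds for the density. They therefore also give solutions which become strong instantaneously from finite energy data, including discontinuous densities (see Theorem \ref{mr2}).

The difficulty lies in the pressure. Let $\av{\cdot}$ denote the vertical average. In the Boussinesq case, the surface pressure is given by singular integrals of $\av{v\otimes v}$, up to lower order terms, and this is the basis of the $L^q$ estimates in \cite{CT}. For \eqref{PE} it solves an elliptic equation with the coefficient $\sigma=\av{1/\rho}$, and the source contains $\nabla\rho\cdot\nabla v$. A priori $\sigma$ is only bounded. The De Giorgi--Nash theory does not give continuity of $\rho$, because \eqref{EE} places $w$ only in $L^2$ in space and time.

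We proceed in four steps. First, we subtract from $\rho v$ the gradient part of its vertical average. The remainder $n$ solves an equation without the surface pressure, and it determines $v$ through the operator $\divx(\sigma\nabla_x\,\cdot\,)$. Meyers' estimate \cite{Meyers} for this operator then yields a bound on $v$ in $L^r$, with $r$ slightly larger than $2$. Second, although this bound is supercritical in three dimensions, we show that it makes $\rho$ H\"older continuous in $x$ with values in $L^2(0,1)$ (see Lemma \ref{Hol}). The point is that transport by $w$ alone cannot increase the vertical total variation, however large $w$ is, while the rest of the transport is controlled by two-dimensional estimates. Third, $\sigma$ is now H\"older continuous, so the elliptic estimates hold in every $L^r$ and the velocity is bounded. Last, a second application of Lemma \ref{Hol} makes the vertical transport a small perturbation in the maximal regularity estimates. The technique of regularizing the diffusing scalar before the velocity, with the pressure handled by an elliptic problem with coefficient $1/\rho$, was used by Giorgini \cite{G} for a two-dimensional diffuse interface model.
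\medskip

\noindent
\textbf{Plan of the paper.} Section \ref{S2} fixes the notation and lists the linear estimates we need. The theorems are stated in Section \ref{S3}. Local solutions are constructed in Section \ref{S4}. Section \ref{S5} contains the H\"older estimate, and Section \ref{S6} the proof of global existence. Finite energy data are treated in Section \ref{S7}, and uniqueness in Section \ref{S8}.

\section{Preliminaries}
\label{S2}

We use the same symbols for spaces of scalar and of vector-valued functions. For $1<q<\infty$ we set
$$
\WW^q(a,b)=L^q(a,b;W^{2,q}(\Omega))\cap W^{1,q}(a,b;L^q(\Omega)),
$$
and $\WW(a,b)=\bigcap_{q<\infty}\WW^q(a,b)$. If $q>5$, then $\WW^q(a,b)$ embeds in $C([a,b];C^{1,\gamma}(\overline\Omega))$ for some $\gamma>0$. For $\theta>1$, $\theta'=\frac{\theta}{\theta-1}$ and $q\geq2$, we have the Gagliardo--Nirenberg inequalities
\begin{align}
\label{GN2}
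\|h\|_{L^{2\theta}(\T)}&\leq C\|h\|_{L^2(\T)}^{1/\theta}\|h\|_{H^1(\T)}^{1/\theta'},\\
\label{GN3}
\|\nabla h\|_{L^{2q}(\Omega)}^2&\leq C\|h\|_{L^\infty(\Omega)}\|h\|_{W^{2,q}(\Omega)},\\
\label{GN1}
\|h'\|_{L^q(0,1)}^2&\leq C\|h\|_{L^q(0,1)}\|h''\|_{L^q(0,1)}\quad\text{if } h'(0)=h'(1)=0,
\end{align}
and, for $b-a\leq2$,
\begin{equation}
\label{PS}
\|h\|_{L^{10/3}(\Omega\times(a,b))}\leq C\big(\|h\|_{L^\infty(a,b;L^2(\Omega))}+\|\nabla h\|_{L^2(\Omega\times(a,b))}\big).
\end{equation}

The Neumann heat semigroup $e^{t\Delta}$ is strongly continuous on $W^{1,p}(\Omega)$ for $1<p<\infty$, and
\begin{equation}
\label{SG}
\|e^{t\Delta}h\|_{W^{1,s}(\Omega)}\leq Ct^{-\frac12-\frac32(\frac1r-\frac1s)}\|h\|_{L^r(\Omega)},\quad 1<r\leq s<\infty,\ 0<t\leq1.
\end{equation}
For $b-a\leq2$, the solution of the heat equation with Neumann conditions and $h(a)=0$ satisfies the maximal regularity estimate (see \cite{LSU})
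\begin{equation}
\label{MR}
\|h\|_{\WW^q(a,b)}\leq C\|\partial_th-\Delta h\|_{L^q(\Omega\times(a,b))}.
\end{equation}

Next, let $\Q=\nabla_x\Delta_x^{-1}\divx$ be the projection onto gradients on $\T$. Let $\sigma$ be measurable with $1/\rho^\ast\leq\sigma\leq1/\rho_\ast$, where $0<\rho_\ast\leq\rho^\ast$. Consider the problem
\begin{equation}
\label{Ell}
\divx(\sigma M)=\divx F,\quad M=\nabla_x\chi\quad\text{on }\T,
\end{equation}
and the estimate
\begin{equation}
\label{Ell-r}
\|M\|_{L^r(\T)}\leq C\|F\|_{L^r(\T)}.
\end{equation}
We use two classical facts.
\begin{itemize}
\item[(E1)] There exists $r_0>2$ such that \eqref{Ell-r} holds for $2\leq r\leq r_0$, where $r_0$ and $C$ depend only on $\rho_\ast$, $\rho^\ast$ and $\T$ (see \cite{Meyers}). Indeed, $M=\Q((1-\rho_\ast\sigma)M)+\rho_\ast\Q F$, and the norm of $\Q$ in $L^r(\T)$ tends to $1$ as $r\to2$.
\item[(E2)] If $\sigma\in C^\alpha(\T)$ with $0<\alpha<1$, then \eqref{Ell} is uniquely solvable in $L^r(\T)$ and \eqref{Ell-r} holds for all $1<r<\infty$. Moreover, $\|M\|_{C^\alpha(\T)}\leq C\|F\|_{C^\alpha(\T)}$. The constants depend on $\sigma$ only through $\rho_\ast$, $\rho^\ast$ and $\|\sigma\|_{C^\alpha(\T)}$ (see \cite{GM}).
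\end{itemize}

Given $x\in\T$, a time $t$ and $0<\tau\leq2$, we define the two-dimensional heat potential
$$
\II[h]=\int_{t-\tau}^t\big(e^{(t-s)\Delta_x}h(s)\big)(x)\,\d s.
$$
This is a positive functional, so it satisfies the Cauchy--Schwarz inequality. Duhamel's formula reads
\begin{equation}
\label{Duh}
h(x,t)=\big(e^{\tau\Delta_x}h(t-\tau)\big)(x)+\II[(\partial_t-\Delta_x)h].
\end{equation}
The norms of $e^{s\Delta_x}$ and $\nabla_xe^{s\Delta_x}$ from $L^r(\T)$ to $L^\infty(\T)$ are at most $Cs^{-1/r}$ and $Cs^{-1/2-1/r}$, respectively. Hence, if $r>2$ and $\sup_s\|h(s)\|_{L^r(\T)}\leq\Lambda$, then
\begin{equation}
\label{Pot}
\II[|h|^2]\leq C\Lambda^2\tau^{2\beta},\qquad |\II[\nabla_xh]|\leq C\Lambda\tau^\beta,\qquad\text{where }\beta=\frac12-\frac1r.
\end{equation}

The following notation is used throughout.
\smallskip

\noindent
$\bullet$ We set $\av{h}=\int_0^1h\,\d z$, and
$$
\sigma=\av{1/\rho},\qquad V=\av{|v|^2}^\frac12,\qquad \LL=\partial_t+u\cdot\nabla-\Delta.
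$$
Equation \eqref{PE}$_4$ and the conditions on $w$ in \eqref{BC} are equivalent to
\begin{equation}
\label{w}
\divx\av{v}=0,\qquad w=-\divx\psi,\quad\text{where }\psi=\int_0^zv\,\d z'.
\end{equation}
Note that $|\psi|\leq V$. If $\partial_zh=0$ at $z=0,1$, then
\begin{equation}
\label{Av}
\av{\LL h}=(\partial_t-\Delta_x)\av{h}+\divx\av{hv}.
\end{equation}

\noindent
$\bullet$ When a function on $\Omega$ is translated or mollified in $z$, it is first extended to an even and $2$-periodic function of $z$. We denote by $h^\varepsilon$ its convolution in $z$ with a standard mollifier $\eta_\varepsilon$ of width $\varepsilon\leq1$. For $0<\alpha<1$ we set
$$
[h]_\alpha=\sup_{x,x',s}\frac{\|h(x,\cdot+s)-h(x',\cdot)\|_{L^2(0,1)}}{(|x-x'|+|s|)^\alpha}.
$$

\noindent
$\bullet$ We write $\rho_\ast=\operatorname{ess\,inf}\rho_0$, $\rho^\ast=\operatorname{ess\,sup}\rho_0$ and $\overline\rho=|\Omega|^{-1}\int_\Omega\rho_0$. The letters $C$ and $c$ stand for positive constants. They may always depend on $\T$, $f$, $g$, $\rho_\ast$, $\rho^\ast$ and the exponents under consideration.

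\section{Main results}
\label{S3}

Our first result is the global well-posedness of \eqref{PE}.

\begin{theorem}
\label{mr1}
Let $3<p<\infty$. Assume that $(\rho_0,v_0)\in W^{1,p}(\Omega)$, $\rho_\ast>0$ and $\divx\av{v_0}=0$. Then problem \eqref{PE}, \eqref{BC}, \eqref{IC} has a global strong solution $(\rho,u,P)$, that is:
\begin{itemize}
\item[(i)] For all $0<\delta<T$ and $q<\infty$,
$$
(\rho,v)\in C([0,T];W^{1,p}(\Omega))\cap\WW^q(\delta,T),\qquad \nabla P\in L^q(\Omega\times(\delta,T)),\qquad \rho>0.
$$
\item[(ii)] The equations \eqref{PE} hold almost everywhere, and the conditions \eqref{BC} and \eqref{IC} are satisfied.
\end{itemize}
The solution is unique, up to adding a function of time to $P$. For every $T>0$, the map $(\rho_0,v_0)\mapsto(\rho,v)$ is locally Lipschitz from $W^{1,p}(\Omega)$ to $C([0,T];W^{1,p}(\Omega))$. Moreover:
\begin{itemize}
\item[(iii)] We have $\rho_\ast\leq\rho\leq\rho^\ast$ and, for all $\delta>0$ and $q<\infty$,
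\begin{equation}
\label{Univ}
\sup_{t\geq\delta}\|(\rho,v)\|_{\WW^q(t,t+1)}\leq C,
\end{equation}
where $C$ depends on $\delta$ and $q$, and on the data only through $\rho_\ast$, $\rho^\ast$ and $\|v_0\|_{L^2(\Omega)}$.
\item[(iv)] Let $a(t)\in\R^2$ solve $a'+fa^\perp=0$ with $a(0)=\int_\Omega\rho_0v_0/\int_\Omega\rho_0$. Then
$$
\|\rho(t)-\overline\rho\|_{C^1(\overline\Omega)}+\|v(t)-a(t)\|_{C^1(\overline\Omega)}\leq Ce^{-ct},\quad\forall\,t\geq1,
$$
where $C$ and $c$ depend on the data as in {\rm(iii)}.
\end{itemize}
\end{theorem}

The second result concerns initial data which only have finite energy.

\begin{theorem}
\label{mr2}
Assume that $\rho_0\in L^\infty(\Omega)$ with $\rho_\ast>0$, and that $v_0\in L^2(\Omega)$ with $\divx\av{v_0}=0$. Then there exists $(\rho,u,P)$ such that, for all $0<\delta<T$,
$$
(\rho,v)\in C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega))\cap\WW(\delta,T),
$$
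and which satisfies {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of Theorem \ref{mr1}.
\end{theorem}

\begin{remark}
The proof uses the equality of the diffusivities of mass and momentum in Subsection \ref{Red}. Other Schmidt numbers, vacuum, and a density without diffusion are not covered. We do not claim uniqueness in Theorem \ref{mr2}.
\end{remark}

\section{Proof of Theorem \ref{mr1}: Local Existence}
\label{S4}

\subsection{Semilinear Formulation}
By \eqref{PE}$_3$ we have $P=\Pi+gR$, where $\Pi=\Pi(x,t)$ is the surface pressure. We divide \eqref{PE-nc} by $\rho$ and take the vertical average. In view of \eqref{w}, the system becomes
\begin{equation}
\label{Semi}
\partial_t\rho-\Delta\rho=-u\cdot\nabla\rho,\qquad \partial_tv-\Delta v=F-\frac1\rho\nabla_x\Pi,
\end{equation}
where
\begin{equation}
\label{Pr}
F=-(u\cdot\nabla)v+\frac2\rho(\nabla\rho\cdot\nabla)v-fv^\perp-\frac g\rho\nabla_xR,\qquad\divx(\sigma\nabla_x\Pi)=\divx\av{F}.
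\end{equation}
Let $X$ be the space of pairs $W=(\rho,v)\in W^{1,p}(\Omega)$ with $\divx\av v=0$, and let $\NN(W)$ denote the right-hand side of \eqref{Semi}. The semigroup $e^{t\Delta}$ preserves $X$. By the definition of $\Pi$, the velocity component of $\NN(W)$ has a divergence-free vertical average.

Let $W$ range in a bounded subset of $X$ on which $\rho\geq\rho_\ast/2$. Since $p>3$, the coefficient $\sigma$ is bounded in $C^{1-3/p}(\T)$. Furthermore, $\|u\|_{L^p(\Omega)}\leq C\|v\|_{W^{1,p}(\Omega)}$. Thus $u\cdot\nabla\rho$ and $F$ are bounded and Lipschitz functions of $W$ with values in $L^{p/2}(\Omega)$. The same is true for $\nabla_x\Pi$, thanks to (E2) and the identity
$$
\divx\big(\sigma_1\nabla_x(\Pi_1-\Pi_2)\big)=\divx\big(\av{F_1-F_2}-(\sigma_1-\sigma_2)\nabla_x\Pi_2\big).
$$
Therefore, on such sets,
\begin{equation}
\label{Lip}
\|\NN(W_1)\|_{L^{p/2}(\Omega)}\leq C,\qquad\|\NN(W_1)-\NN(W_2)\|_{L^{p/2}(\Omega)}\leq C\|W_1-W_2\|_X.
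\end{equation}

\subsection{Existence and Regularity of Local Solutions}
Consider the integral equation
\begin{equation}
\label{Mild}
W(t)=e^{t\Delta}W_0+\int_0^te^{(t-s)\Delta}\NN(W(s))\,\d s,\qquad W_0=(\rho_0,v_0).
\end{equation}
By \eqref{SG}, the norm of $e^{t\Delta}$ from $L^{p/2}(\Omega)$ to $W^{1,p}(\Omega)$ is at most $Ct^{-\frac12-\frac3{2p}}$, which is integrable at $t=0$. Also, $e^{t\Delta}\rho_0\geq\rho_\ast$. By \eqref{Lip}, the right-hand side of \eqref{Mild} is then a contraction on a small ball of $C([0,T_0];X)$ centered at $e^{t\Delta}W_0$. Here $T_0>0$ depends only on $\rho_\ast$ and on a bound for $\|W_0\|_X$.

Now let $W\in C([0,T];X)$ be any solution of \eqref{Mild} with $\rho>0$. Fix $\gamma>1$ such that $(2-1/\gamma)/p<1/3$. Suppose that $W\in L^\infty_{\rm loc}((0,T];W^{1,r}(\Omega))$ for some $r\geq p$. Then $\NN(W)\in L^\infty_{\rm loc}((0,T];L^{r/2}(\Omega))$, and \eqref{SG} gives $W\in L^\infty_{\rm loc}((0,T];W^{1,\gamma r}(\Omega))$. By iteration, $\NN(W)$ and $\nabla_x\Pi$ belong to $L^\infty_{\rm loc}((0,T];L^q(\Omega))$ for all $q<\infty$. Applying \eqref{MR} after a cutoff in time, we obtain $W\in\WW(\delta,T)$ for all $\delta>0$. Hence $W$ is a strong solution on $[0,T]$.

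In particular, $u$ and $\nabla v$ are bounded on $\Omega\times(\delta,T)$. The maximum principle on $(\delta,T)$ and the continuity at $t=0$ give
\begin{equation}
\label{MP}
\rho_\ast\leq\rho\leq\rho^\ast.
\end{equation}
Consequently, the solution can be continued as long as $\|W(t)\|_X$ remains bounded.

\section{A H\"older Estimate for Hydrostatic Transport}
\label{S5}

In this section $v$ is a given field satisfying \eqref{w}. Its smoothness is only used to justify the computations, and it does not enter the constants.

\begin{lemma}
\label{Hol}
Let $r>2$, $\beta=\frac12-\frac1r$ and $0<\delta<T-t_0\leq2$. Let $v,h\in\WW(t_0,T)$, with $\partial_zh=0$ at $z=0,1$, satisfy
\begin{equation}
\label{h-eq}
\LL h=\divx A+B\quad\text{in }\Omega\times(t_0,T),
\end{equation}
where $A$, $\nabla_xA$ and $B$ belong to $L^q(\Omega\times(t_0,T))$ for all $q<\infty$. Assume that
$$
|h|\leq\Lambda,\qquad\|V\|_{L^r(\T)}+\|\av{|A|^2}^\frac12\|_{L^r(\T)}\leq\Lambda\quad\text{on }(t_0,T),
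$$
and that $\II[\av{|B|}]\leq\Lambda\tau^\beta$ for all $x\in\T$ and $t_0\leq t-\tau<t\leq T$. Then
$$
[h(t)]_\alpha\leq C,\quad\forall\,t\in[t_0+\delta,T],
$$
where $\alpha=\beta^2/8$ and $C$ depends only on $\T$, $r$, $\Lambda$ and $\delta$.
\end{lemma}

\begin{proof}
We fix $t\in[t_0+\delta,T]$ and $0<\tau\leq\delta$. The potential $\II$ is evaluated at $(x,t)$, where $x\in\T$ is arbitrary.
\smallskip

\noindent
\textit{Step 1. Dissipation.} We multiply \eqref{h-eq} by $2h$ and use \eqref{Av} to get
\begin{equation}
\label{h2}
(\partial_t-\Delta_x)\av{h^2}+2\av{|\nabla h|^2}=\divx\av{2hA-h^2v}-2\av{A\cdot\nabla_xh}+2\av{hB}.
\end{equation}
Since $2|A\cdot\nabla_xh|\leq|A|^2+|\nabla h|^2$, it follows from \eqref{Duh} and \eqref{Pot} that
\begin{equation}
\label{h-dis}
\av{h^2}(x,t)+\II[\av{|\nabla h|^2}]\leq\|h(t-\tau)\|_{L^\infty(\Omega)}^2+C\tau^\beta\leq C.
\end{equation}

\noindent
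\textit{Step 2. Removal of the horizontal transport.} Let $\varphi\in\WW(t-\tau,t)$ solve the linear problem
$$
\partial_t\varphi+w\,\partial_z\varphi-\Delta\varphi=0,\qquad\partial_z\varphi|_{z=0,1}=0,\qquad\varphi(t-\tau)=h(t-\tau).
$$
It exists because $w$ is bounded, and $|\varphi|\leq\Lambda$ by the maximum principle. Since $w$ vanishes at $z=0,1$ and $\partial_zw=-\divx v$, we have
$$
(\partial_t-\Delta_x)\av{\varphi^2}+2\av{|\nabla\varphi|^2}=-\av{\varphi^2\,\divx v}=-\divx\av{\varphi^2v}+2\av{\varphi\,v\cdot\nabla_x\varphi}.
$$
The last term is at most $\av{|\nabla\varphi|^2}+\Lambda^2V^2$. Hence \eqref{Duh} and \eqref{Pot} yield
\begin{equation}
\label{phi-dis}
\II[\av{|\nabla\varphi|^2}]\leq C.
\end{equation}
The difference $h-\varphi$ is bounded by $2\Lambda$ and vanishes at time $t-\tau$. It solves \eqref{h-eq} with $B$ replaced by $B-v\cdot\nabla_x\varphi$, and
$$
\II[\av{|v||\nabla\varphi|}]\leq\II[V^2]^\frac12\,\II[\av{|\nabla\varphi|^2}]^\frac12\leq C\tau^\beta.
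$$
Applying the first inequality in \eqref{h-dis} to $h-\varphi$, we find
\begin{equation}
\label{diff}
\av{(h-\varphi)^2}(x,t)\leq C\tau^\beta.
\end{equation}

\noindent
\textit{Step 3. Vertical total variation.} The function $\xi=\partial_z\varphi$ solves
$$
\partial_t\xi+\partial_z(w\xi)-\Delta\xi=0,\qquad\xi|_{z=0,1}=0.
$$
As $\partial_z(w\xi)\in L^q$ for all $q<\infty$, we have $\xi\in\WW(s,t)$ for all $s>t-\tau$. For $\varepsilon>0$, the function $\xi_\varepsilon=(\xi^2+\varepsilon^2)^{1/2}$ satisfies $\partial_z\xi_\varepsilon=0$ at $z=0,1$, and
$$
\partial_t\xi_\varepsilon+\partial_z(w\xi_\varepsilon)-\Delta\xi_\varepsilon\leq\frac{\varepsilon^2}{\xi_\varepsilon}\,\partial_zw.
$$
The transport term has zero vertical average, so $(\partial_t-\Delta_x)\av{\xi_\varepsilon}\leq\varepsilon\|\partial_zw\|_{L^\infty}$. Letting $\varepsilon\to0$, we obtain
$$
\av{|\xi|}(x,t)\leq\big(e^{(t-s)\Delta_x}\av{|\xi(s)|}\big)(x),\quad\forall\,s\in(t-\tau,t).
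$$
We average this inequality in $s$ and use \eqref{phi-dis}. This gives
\begin{equation}
\label{TV}
\av{|\partial_z\varphi|}(x,t)\leq\frac1\tau\,\II[\av{|\xi|}]\leq\tau^{-\frac12}\,\II[\av{|\nabla\varphi|^2}]^\frac12\leq C\tau^{-\frac12}.
\end{equation}
For $0<|s|\leq1$, we have $\|\varphi(x,\cdot+s,t)-\varphi(x,\cdot,t)\|_{L^2(0,1)}^2\leq C\Lambda|s|\av{|\partial_z\varphi|}(x,t)$. We combine this with \eqref{diff} and \eqref{TV}, and choose $\tau=\delta|s|$. Since $\beta<1/2$, we arrive at
\begin{equation}
\label{vert}
\|h(x,\cdot+s,t)-h(x,\cdot,t)\|_{L^2(0,1)}^2\leq C\big(\tau^\beta+|s|\tau^{-\frac12}\big)\leq C|s|^\beta.
\end{equation}

\noindent
\textit{Step 4. Horizontal continuity.} Let $\zeta\in C^2([0,1])$ with $\zeta'(0)=\zeta'(1)=0$. We multiply \eqref{h-eq} by $\zeta(z)$ and average. The vertical transport contributes $\av{wh\zeta'}$ to the right-hand side, and we rewrite this term using $w=-\divx\psi$. The result is
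$$
(\partial_t-\Delta_x)\av{h\zeta}=\divx\av{\zeta A-\zeta hv-\zeta'h\psi}+\av{\zeta''h+\zeta B+\zeta'\psi\cdot\nabla_xh}.
$$
Recall that $|\psi|\leq V$. By \eqref{Duh}, \eqref{Pot} and \eqref{h-dis}, the function $\av{h\zeta}(\cdot,t)$ differs from $e^{\tau\Delta_x}\av{h\zeta}(t-\tau)$ by at most $C\|\zeta\|_{C^2}\tau^\beta$. The gradient of the latter function is bounded by $C\|\zeta\|_{C^2}\tau^{-1/2}$. For $\ell=|x-x'|\in(0,1]$, the choice $\tau=\delta\ell$ gives
$$
|\av{h\zeta}(x,t)-\av{h\zeta}(x',t)|\leq C\|\zeta\|_{C^2}\,\ell^\beta.
$$
For each $z_0$ we have $h^\varepsilon(x,z_0,t)=\av{h\zeta}(x,t)$, where
$$
\zeta(z)=\sum_{j\in\mathbb{Z}}\big(\eta_\varepsilon(z_0-z+2j)+\eta_\varepsilon(z_0+z+2j)\big).
$$
This function is even and $2$-periodic, so it is admissible, and $\|\zeta\|_{C^2}\leq C\varepsilon^{-3}$. On the other hand, \eqref{vert} implies $\|(h-h^\varepsilon)(x,\cdot,t)\|_{L^2(0,1)}\leq C\varepsilon^{\beta/2}$. Taking $\varepsilon=\ell^{\beta/4}$, we conclude that
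$$
\|h(x,\cdot,t)-h(x',\cdot,t)\|_{L^2(0,1)}\leq C\big(\varepsilon^{\beta/2}+\varepsilon^{-3}\ell^\beta\big)\leq C\ell^{\beta^2/8}.
$$
Together with \eqref{vert} and the boundedness of $h$, this proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{mr1}: Global Existence}
\label{S6}

Let $(\rho,u,P)$ be a strong solution on $[0,T]$. In this section the constants may depend on $\|v_0\|_{L^2(\Omega)}$, but never on $T$ or on stronger norms of the data.

\subsection{Energy Estimates}
The mean value $\overline\rho$ is conserved. Testing \eqref{PE}$_1$ by $\rho-\overline\rho$, we obtain
\begin{equation}
\label{rho-L2}
\|\rho(t)-\overline\rho\|_{L^2(\Omega)}\leq Ce^{-ct},\qquad\int_0^T\|\nabla\rho\|_{L^2(\Omega)}^2\,\d t\leq C.
\end{equation}
Testing \eqref{PE-nc} by $v$ gives \eqref{EE}. There we may replace $R$ by $R-(1-z)\overline\rho$, so that
\begin{equation}
\label{EE2}
\ddt\int_\Omega\rho|v|^2+\int_\Omega\rho|\nabla v|^2\leq C\|\rho-\overline\rho\|_{L^2(\Omega)}^2\leq Ce^{-ct}.
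\end{equation}
By \eqref{MP} and the inequality $|\nabla_xV|^2\leq\av{|\nabla v|^2}$, it follows that
\begin{equation}
\label{En}
\sup_{[0,T]}\|V\|_{L^2(\T)}^2+\int_0^T\Big(\|\nabla v\|_{L^2(\Omega)}^2+\|\nabla_xV\|_{L^2(\T)}^2\Big)\,\d t\leq C.
\end{equation}

From now until the end of Subsection \ref{HO} we assume that $T\leq2$. Every estimate on $(\delta,T)$ is asserted for all $\delta\in(0,T)$, with a constant depending on $\delta$. We may therefore use earlier estimates with a smaller $\delta$ without further comment.

\subsection{The Reduced Momentum}
\label{Red}
We set
$$
m=\rho v,\qquad M=\Q\av m,\qquad n=m-M.
$$
These functions belong to $\WW(\delta,T)$. The field $M$ is a horizontal gradient and does not depend on $z$, and $\partial_zn=0$ at $z=0,1$. Since $v=(n+M)/\rho$, the constraint $\divx\av v=0$ takes the form \eqref{Ell}, namely
\begin{equation}
\label{M-ell}
\divx(\sigma M)=-\divx\av{n/\rho}.
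\end{equation}
We average \eqref{PE}$_2$ and apply $\Q$. This yields
$$
(\partial_t-\Delta_x)M+\nabla_x\big(\Pi+g\av R+\pi\big)+fN=0,
$$
where
$$
\pi=\Delta_x^{-1}\divx\divx\av{m\otimes v},\qquad N=\Q(\av m^\perp).
$$
When we subtract this equation from \eqref{PE}$_2$, the surface pressure cancels:
$$
\LL n=-(v\cdot\nabla_x)M+\nabla_x\big(\pi-gR+g\av R\big)-f(m^\perp-N).
$$

Next we remove the derivative from $M$. Let $S_{ij}=M_in_j+\frac12|M|^2\delta_{ij}$. Because $\partial_jM_i=\partial_iM_j$, we have
$$
\rho\,(v\cdot\nabla_x)M=(n\cdot\nabla_x)M+\tfrac12\nabla_x|M|^2=\divx S-M\,\divx n.
$$
Therefore
\begin{equation}
\label{n-eq}
\LL n=\divx A+B,
\end{equation}
where
$$
A=\big(\pi-gR+g\av R\big)I-\frac S\rho,\qquad B=\frac{M\,\divx n}\rho-\frac{S\nabla_x\rho}{\rho^2}-f(m^\perp-N).
$$
All the nonlocal terms are dominated by the function
$$
G=1+|M|^2+|N|^2+|\pi|,
$$
which does not depend on $z$. By the Calder\'on--Zygmund inequality,
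\begin{equation}
\label{CZ}
\|G\|_{L^r(\T)}\leq C\big(1+\|V\|_{L^{2r}(\T)}^2\big),\quad 1<r<\infty.
\end{equation}

To absorb the terms containing $\nabla\rho$, we work with a convex function of $(\rho,n)$. We define
$$
y=\frac{1+|n|^2}{\sqrt\rho},\qquad\DD=|\nabla n|^2+y|\nabla\rho|^2,\qquad\Gamma=\sqrt{Gy}+G.
$$
Note that $y\geq c$, and that $\partial_zy=0$ at $z=0,1$. Since $\LL\rho=0$, the chain rule gives $\LL y+\mathcal H=2\rho^{-1/2}n\cdot\LL n$, where
$$
\mathcal H=\frac1{\sqrt\rho}\sum_{j=1}^3\Big(2|\partial_jn|^2-2(n\cdot\partial_jn)\frac{\partial_j\rho}\rho+\frac34(1+|n|^2)\frac{|\partial_j\rho|^2}{\rho^2}\Big).
$$
The elementary inequality $2a^2-2ab+\frac34b^2\geq\frac25a^2+\frac18b^2$ shows that $\mathcal H\geq c\DD$. From the definitions of $A$ and $B$ we read off
$$
|A|\leq C\Gamma,\qquad|n||B|\leq C\big(\Gamma\DD^\frac12+\Gamma^2\big),\qquad|\nabla(\rho^{-\frac12}n)|\leq C\DD^\frac12.
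$$
Setting $E=2\rho^{-1/2}A^Tn$, we have
$$
2\rho^{-\frac12}n\cdot\divx A=\divx E-2A:\nabla_x(\rho^{-\frac12}n).
$$
Young's inequality then leads to the pointwise estimate
\begin{equation}
\label{Key}
\LL y+c\DD\leq\divx E+C\Gamma^2,\qquad|E|\leq C\Gamma\sqrt y.
\end{equation}

\subsection{Estimates for the Powers of $y$}
The next lemma turns an elliptic estimate for \eqref{M-ell} into a bound on $y$.

\begin{lemma}
\label{Mom}
Let $k>1$ and $\theta>1$. Assume that, on $(\delta/2,T)$,
$$
\|M\|_{L^{2k\theta}(\T)}\leq\Lambda\|\av{n/\rho}\|_{L^{2k\theta}(\T)},
$$
and that $\|y\|_{L^k(\Omega\times(\delta/2,T))}\leq\Lambda$. Then
$$
\sup_{[\delta,T]}\|y\|_{L^k(\Omega)}+\|y\|_{L^{5k/3}(\Omega\times(\delta,T))}\leq C,
$$
where $C$ also depends on $\Lambda$ and $\delta$.
\end{lemma}

\begin{proof}
We multiply \eqref{Key} by $y^{k-1}$ and integrate over $\Omega$. The transport term vanishes, and $|E|^2y^{k-2}\leq C\Gamma^2y^{k-1}$. Hence
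\begin{equation}
\label{yk}
\ddt\int_\Omega y^k+c\int_\Omega|\nabla y^{k/2}|^2\leq C\int_\Omega\big(Gy^k+G^2y^{k-1}\big).
\end{equation}
Let $Y=\av{y^k}^{1/k}$ and $Z=Y^{k/2}$. Then
$$
\|Z\|_{L^2(\T)}^2=\int_\Omega y^k,\qquad\|Z\|_{H^1(\T)}\leq\|y^{k/2}\|_{H^1(\Omega)}.
$$
By Jensen's inequality, $\av{y^{k-1}}\leq Y^{k-1}$, and
\begin{equation}
\label{VY}
|\av{n/\rho}|\leq CY^\frac12,\qquad V\leq C\big(|M|+Y^\frac12\big).
\end{equation}
We combine \eqref{VY} with the assumption on $M$, with \eqref{CZ}, and with $Y\geq c$. This gives
$$
\|G\|_{L^{k\theta}(\T)}\leq C\|Y\|_{L^{k\theta}(\T)}.
$$
Since $G$ is independent of $z$, H\"older's inequality and \eqref{GN2} now yield
\begin{align*}
\int_\Omega\big(Gy^k+G^2y^{k-1}\big)
&\leq\|G\|_{L^{\theta'}(\T)}\Big(\|Y\|_{L^{k\theta}(\T)}^k+\|G\|_{L^{k\theta}(\T)}\|Y\|_{L^{k\theta}(\T)}^{k-1}\Big)\\
&\leq C\|G\|_{L^{\theta'}(\T)}\|Z\|_{L^{2\theta}(\T)}^2\\
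&\leq\varepsilon\|Z\|_{H^1(\T)}^2+C_\varepsilon\|G\|_{L^{\theta'}(\T)}^\theta\|Z\|_{L^2(\T)}^2
\end{align*}
for any $\varepsilon>0$. The last coefficient is controlled by the energy. Indeed, by \eqref{CZ}, \eqref{GN2} and \eqref{En},
$$
\|G\|_{L^{\theta'}(\T)}^\theta\leq C\big(1+\|V\|_{L^{2\theta'}(\T)}^{2\theta}\big)\leq C\big(1+\|V\|_{H^1(\T)}^2\big).
$$
Choosing $\varepsilon$ small, we deduce from \eqref{yk} that
$$
\ddt\int_\Omega y^k+c\int_\Omega|\nabla y^{k/2}|^2\leq C\big(1+\|V\|_{H^1(\T)}^2\big)\int_\Omega y^k.
$$
There exists $t_1\in(\delta/2,\delta)$ such that $\int_\Omega y^k(t_1)\leq2\Lambda^k/\delta$. We apply the Gronwall lemma from $t_1$, using \eqref{En}. It shows that $y^{k/2}$ is bounded in $L^\infty(\delta,T;L^2(\Omega))\cap L^2(\delta,T;H^1(\Omega))$. The conclusion follows from \eqref{PS}.
\end{proof}

\subsection{Continuity of the Density}
By \eqref{En} and \eqref{PS}, $v$ is bounded in $L^{10/3}(\Omega\times(0,T))$. The same is true for $M$ and $n$, so
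\begin{equation}
\label{y53}
\|y\|_{L^{5/3}(\Omega\times(0,T))}\leq C.
\end{equation}
Fix $k_0\in(1,5/3]$ with $2k_0^2\leq r_0$, where $r_0$ is given by (E1). Lemma \ref{Mom} applies with $k=\theta=k_0$, and bounds $y$ in $L^\infty(\delta,T;L^{k_0}(\Omega))$. Using \eqref{VY}, and (E1) with the exponent $2k_0$, we infer that
\begin{equation}
\label{Vr}
\sup_{[\delta,T]}\|V\|_{L^{2k_0}(\T)}\leq C.
\end{equation}
We can now apply Lemma \ref{Hol} to $h=\rho$, with $A=0$, $B=0$ and $r=2k_0>2$. From here on, $\beta$ and $\alpha$ are the exponents of that lemma for this value of $r$. We obtain
\begin{equation}
\label{rho-H}
\sup_{[\delta,T]}\big([\rho]_\alpha+\|\sigma\|_{C^\alpha(\T)}\big)\leq C.
\end{equation}

\subsection{Boundedness and Continuity of the Velocity}
Thanks to \eqref{rho-H} and (E2), the first assumption of Lemma \ref{Mom} now holds for all $k$ and $\theta$. We start from \eqref{y53} and apply the lemma repeatedly, with $\theta=2$ and $k=(5/3)^j$, $j=1,2,\dots$ Together with \eqref{VY}, (E2) and \eqref{CZ}, this gives
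\begin{equation}
\label{all-k}
\sup_{[\delta,T]}\big(\|y\|_{L^k(\Omega)}+\|G\|_{L^k(\T)}\big)\leq C,\quad\forall\,k<\infty,
\end{equation}
where $C$ depends on $k$.

We next prove that $y$ is bounded, by Stampacchia's truncation method. Let $\eta=\eta(t)$ be a smooth cutoff with $0\leq\eta\leq1$, which vanishes for $t\leq\delta/2$ and equals $1$ for $t\geq\delta$. By \eqref{Key},
$$
\LL(\eta y)\leq\divx(\eta E)+J,\qquad J=C\eta\Gamma^2+|\eta'|y.
$$
The functions $\eta E$ and $J$ are bounded in $L^{10}(\Omega\times(0,T))$ by \eqref{all-k}. For $\lambda\geq0$, let $\mu(\lambda)$ be the measure of the set $\{\eta y>\lambda\}$ in $\Omega\times(0,T)$. We test the inequality by $(\eta y-\lambda)_+$, which makes the transport term vanish. The Gronwall lemma and \eqref{PS} give
$$
\|(\eta y-\lambda)_+\|_{L^{10/3}(\Omega\times(0,T))}^2\leq C\iint_{\{\eta y>\lambda\}}\big(|\eta E|^2+J^2\big)\leq C\mu(\lambda)^\frac45.
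$$
Thus $\mu(\lambda')\leq C(\lambda'-\lambda)^{-10/3}\mu(\lambda)^{4/3}$ for all $\lambda'>\lambda$. Since $4/3>1$, it follows that $\mu(\lambda)=0$ for some $\lambda\leq C$. In other words,
\begin{equation}
\label{n-inf}
|n|\leq C\quad\text{in }\Omega\times(\delta,T).
\end{equation}

We now check that Lemma \ref{Hol} applies to the components of $n$, which solve \eqref{n-eq}. By \eqref{n-inf}, on $(\delta,T)$ we have
$$
|A|+|E|+\Gamma+|yv|\leq CG,\qquad|B|\leq CG\big(1+\DD^\frac12\big).
$$
The hypotheses on $V$ and $A$ follow from \eqref{Vr} and \eqref{all-k}. As for $B$, we average \eqref{Key} with the help of \eqref{Av}, and find
$$
(\partial_t-\Delta_x)\av y+c\av\DD\leq\divx\av{E-yv}+CG^2.
$$
By \eqref{Duh}, \eqref{Pot} and \eqref{all-k}, we have $\II[\av\DD]\leq C$ whenever $\delta\leq t-\tau<t\leq T$. Hence
$$
\II[\av{|B|}]\leq C\,\II[G^2]^\frac12\,\II[1+\av\DD]^\frac12\leq C\tau^\beta.
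$$
Lemma \ref{Hol} therefore gives $\sup_{[\delta,T]}[n]_\alpha\leq C$.

By this bound, \eqref{rho-H} and \eqref{n-inf}, the function $\av{n/\rho}$ is bounded in $C^\alpha(\T)$. So is $M$, by \eqref{M-ell} and (E2). Recalling that $v=(n+M)/\rho$, we conclude that
\begin{equation}
\label{v-H}
\sup_{[\delta,T]}\big(\|v\|_{L^\infty(\Omega)}+[v]_\alpha\big)\leq C.
\end{equation}

\subsection{High-Order Estimates}
\label{HO}
Fix $q>5$. For almost every $t\in(\delta/2,T)$ we set
$$
\mathsf a=\|\rho(t)\|_{W^{2,q}(\Omega)},\qquad\mathsf b=\|v(t)\|_{W^{2,q}(\Omega)}.
$$
By \eqref{GN3}, \eqref{MP} and \eqref{v-H},
\begin{equation}
\label{grad}
\|\nabla\rho\|_{L^{2q}(\Omega)}^2\leq C\mathsf a,\qquad\|\nabla v\|_{L^{2q}(\Omega)}^2\leq C\mathsf b.
\end{equation}

We first estimate the vertical transport. Let $h$ be $\rho$ or a component of $v$. By \eqref{rho-H}, \eqref{v-H} and interpolation between $L^2(0,1)$ and $L^\infty(0,1)$, we have for every $x\in\T$
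$$
\|h-h^\varepsilon\|_{L^q(0,1)}\leq C\varepsilon^{2\alpha/q},\qquad|\partial_zh^\varepsilon|+|\partial_z^2h^\varepsilon|\leq C\varepsilon^{-2}.
$$
We apply \eqref{GN1} to $h-h^\varepsilon$. After renaming $\varepsilon$, we find that for every $\varepsilon>0$
$$
\|\partial_zh\|_{L^q(0,1)}^2\leq\varepsilon\|\partial_z^2h\|_{L^q(0,1)}+C_\varepsilon\quad\text{a.e. in }\T.
$$
Since $|w|\leq\av{|\divx v|}$, the Cauchy--Schwarz inequality on $\T$ and \eqref{grad} give
\begin{equation}
\label{wz}
\begin{split}
\|w\,\partial_zh\|_{L^q(\Omega)}&\leq C\|\nabla v\|_{L^{2q}(\Omega)}\|\partial_zh\|_{L^{2q}(\T;L^q(0,1))}\\
&\leq C\mathsf b^\frac12\big(\varepsilon\|h\|_{W^{2,q}(\Omega)}+C_\varepsilon\big)^\frac12.
\end{split}
\end{equation}

The horizontal transport and the remaining linear terms in \eqref{Semi}--\eqref{Pr} are bounded in $L^q(\Omega)$ by $C(1+\mathsf a^{1/2}+\mathsf b^{1/2})$. The term $\rho^{-1}(\nabla\rho\cdot\nabla)v$ is bounded by $C(\mathsf{ab})^{1/2}$. Moreover, $\|\nabla_x\Pi\|_{L^q(\T)}\leq C\|F\|_{L^q(\Omega)}$ by \eqref{rho-H} and (E2). Together with \eqref{wz}, this shows that for every $\varepsilon>0$
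\begin{align}
\label{N1}
\|\partial_t\rho-\Delta\rho\|_{L^q(\Omega)}&\leq\varepsilon(\mathsf a+\mathsf b)+C_\varepsilon,\\
\label{N2}
\|\partial_tv-\Delta v\|_{L^q(\Omega)}&\leq\varepsilon\mathsf b+C_\varepsilon(1+\mathsf a).
\end{align}

Let $\eta$ be the time cutoff used above. The norms $\mathsf A=\|\eta\rho\|_{\WW^q(0,T)}$ and $\mathsf B=\|\eta v\|_{\WW^q(0,T)}$ are finite. From \eqref{MR} and \eqref{N2}, with $\varepsilon$ small, we obtain $\mathsf B\leq C_1(1+\mathsf A)$ for a fixed constant $C_1$. Then \eqref{MR} and \eqref{N1} give
$$
\mathsf A\leq C\varepsilon(1+C_1)\mathsf A+C_\varepsilon
$$
for every $\varepsilon>0$. Choosing $\varepsilon$ small once more, we arrive at
\begin{equation}
\label{Apriori}
\|(\rho,v)\|_{\WW^q(\delta,T)}\leq C.
\end{equation}

\subsection{Global Existence and Large Time Behavior}
\label{LT}
The bounds \eqref{MP} and \eqref{En} are uniform in time. Thus \eqref{Apriori} holds, with the same constant, for the solution restarted at any time. As $\WW^q$ embeds in $C([a,b];C^1(\overline\Omega))$, the norm $\|(\rho,v)(t)\|_X$ cannot blow up in finite time. By Section \ref{S4} the solution is global. For $\delta\leq1$ and $t\geq\delta$, we apply \eqref{Apriori} on the interval $[t-\delta,t+1]$ and obtain \eqref{Univ}.

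It remains to prove (iv). Integrating \eqref{PE}$_2$ over $\Omega$, we see that $\int_\Omega\rho v=a(t)\int_\Omega\rho_0$. Since $|a(t)|$ is constant, the quantity
$$
\mathcal E=\int_\Omega\rho|v-a|^2=\int_\Omega\rho|v|^2-|a|^2\int_\Omega\rho_0
$$
has the same time derivative as $\int_\Omega\rho|v|^2$. The vector $a(t)$ minimizes $\int_\Omega\rho|v-b|^2$ among all $b\in\R^2$, so $\mathcal E\leq C\|\nabla v\|_{L^2(\Omega)}^2$ by the Poincar\'e inequality. Then \eqref{EE2} gives $\mathcal E(t)\leq Ce^{-ct}$. By \eqref{Univ}, $(\rho,v)(t)$ is bounded in $C^{1,\gamma}(\overline\Omega)$ for $t\geq1$. Interpolating this bound with the decay of $\mathcal E$ and with \eqref{rho-L2}, we obtain (iv).

\section{Proof of Theorem \ref{mr2}: Initial Data with Finite Energy}
\label{S7}

We extend $(\rho_0,v_0)$ evenly in $z$ and mollify in all variables. This gives smooth data $(\rho_0^j,v_0^j)$ converging to $(\rho_0,v_0)$ in $L^2(\Omega)$, with $\rho_\ast\leq\rho_0^j\leq\rho^\ast$ and $\divx\av{v_0^j}=0$. Let $(\rho^j,v^j)$ be the corresponding global strong solutions. They satisfy \eqref{rho-L2}, \eqref{En}, (iii) and (iv) uniformly in $j$.

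Along a subsequence, for all $0<\delta<T$ and $q<\infty$, they converge weakly in $\WW^q(\delta,T)$ and strongly in $C([\delta,T];C^1(\overline\Omega))$. By \eqref{Semi}, the pressure gradients are bounded in $L^q(\Omega\times(\delta,T))$. Hence the limit $(\rho,v)$ solves \eqref{PE} and \eqref{BC} for $t>0$, with a suitable pressure. It belongs to $L^2(0,T;H^1(\Omega))$ and satisfies (iii) and (iv). Passing to the limit in the energy estimates, we also have
\begin{equation}
\label{E0}
\|\rho(t)\|_{L^2(\Omega)}\leq\|\rho_0\|_{L^2(\Omega)},\qquad\int_\Omega\rho(t)|v(t)|^2\leq\int_\Omega\rho_0|v_0|^2+Ct.
\end{equation}

We are left with the continuity at $t=0$. Let $\zeta$ and $\Phi$ be smooth functions on $\overline\Omega$, with values in $\R$ and $\R^2$, such that $\divx\av\Phi=0$. We test \eqref{PE}$_1$ by $\zeta$ and \eqref{PE}$_2$ by $\Phi$, so that the surface pressure drops out. By \eqref{rho-L2} and \eqref{En}, the fluxes $\rho^ju^j$, $\nabla\rho^j$, $\rho^jv^j\otimes u^j$ and $\nabla(\rho^jv^j)$ are bounded in $L^2(0,1;L^1(\Omega))$. Letting $j\to\infty$, we get
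$$
\Big|\int_\Omega(\rho(t)-\rho_0)\zeta\Big|+\Big|\int_\Omega(\rho(t)v(t)-\rho_0v_0)\cdot\Phi\Big|\leq C_{\zeta,\Phi}\sqrt t,\quad 0<t\leq1.
$$
Together with \eqref{E0}, this implies $\rho(t)\to\rho_0$ in $L^2(\Omega)$ as $t\to0$. Since $v_0$ is a limit in $L^2(\Omega)$ of admissible fields $\Phi$, it also implies $\int_\Omega\rho(t)v(t)\cdot v_0\to\int_\Omega\rho_0|v_0|^2$. Finally, $\int_\Omega\rho(t)|v_0|^2\to\int_\Omega\rho_0|v_0|^2$ because $\rho$ is bounded. Expanding the square and using \eqref{E0}, we conclude that
$$
\lim_{t\to0}\int_\Omega\rho(t)|v(t)-v_0|^2=0.
$$
This completes the proof of Theorem \ref{mr2}.

\section{Uniqueness}
\label{S8}

We finish the proof of Theorem \ref{mr1}. Let $W_1$ and $W_2$ be two strong solutions on $[0,T]$. Each of them satisfies \eqref{Semi}--\eqref{Pr} for positive times, hence Duhamel's formula starting from any $\delta>0$. Letting $\delta\to0$, we see that both solve \eqref{Mild}. They stay in a bounded subset of $X$ on which the density is bounded away from zero. By \eqref{SG} and \eqref{Lip},
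$$
\|(W_1-W_2)(t)\|_X\leq C\|(W_1-W_2)(0)\|_X+C\int_0^t(t-s)^{-\frac12-\frac3{2p}}\|(W_1-W_2)(s)\|_X\,\d s.
$$
The kernel is integrable, so the singular Gronwall lemma gives
$$
\sup_{t\in[0,T]}\|(W_1-W_2)(t)\|_X\leq C\|(W_1-W_2)(0)\|_X.
$$
In particular, $(\rho,v)$ is determined by the initial data, and then so are $w$ and $\nabla P$. The norm of a solution in $C([0,T];X)$ is controlled by Section \ref{S4} near $t=0$ and by \eqref{Univ} afterwards. Hence the constant $C$ is uniform for initial data in bounded subsets of $X$ with a common positive lower bound on the density. This proves the local Lipschitz dependence.

\end{document}
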